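\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}

\newcommand{\NP}{\textsf{NP}}
\newcommand{\hap}{\textsc{PatternFeasibility}}
\newcommand{\mb}{\textsc{MinBreak}}
\newcommand{\muc}{\textsc{MinUnCut}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\uc}{\operatorname{uc}}

\title{Home and away in round-robin tournaments:\\ hardness of pattern feasibility and break minimization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A schedule for a round-robin tournament says who meets whom in each round, and who plays at home. It is usually built by fixing one of these two parts and then looking for the other. In \hap{} the venues are given and one asks whether suitable opponents exist. In \mb{} the opponents are given and one chooses the venues so as to minimize the number of breaks, that is, of pairs of consecutive home games or consecutive away games. The complexity of both problems has been open for more than twenty years.

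We prove that \hap{} is \NP-complete, and that \mb{} is \NP-hard, as conjectured by Elf, J\"unger and Rinaldi. Both results hold even when every team has a bounded number of breaks. We also show that \mb{} has no polynomial-time approximation scheme unless $\mathsf{P}=\NP$, and that it has the same threshold for constant-factor approximation as \muc. Finally, we extend the hardness results to double round-robin tournaments.
\end{abstract}

\section{Introduction and related work}

\subsection*{Round-robin tournaments}

Let $V$ be a set of $n$ \emph{teams}, with $n$ even. A \emph{game} is a pair of teams and a \emph{round} is a perfect matching of $V$. A \emph{partial timetable} is a sequence $(M_1,\dots,M_r)$ of pairwise disjoint rounds. It is a \emph{timetable} if $r=n-1$, so that any two teams meet exactly once.

A \emph{pattern set} is a map $x:V\times\{1,\dots,r\}\to\{+1,-1\}$, where $+1$ stands for home and $-1$ for away. It is \emph{compatible} with $(M_1,\dots,M_r)$ if $x(u,t)=-x(v,t)$ whenever $uv\in M_t$. A \emph{break} of the team $v$ is an index $t<r$ with $x(v,t)=x(v,t+1)$. For a partial timetable $\T$, let $b(\T)$ be the least total number of breaks in a pattern set compatible with $\T$.

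\subsection*{Considered problems}

An input of \hap{} is a pattern set on $n$ teams and $n-1$ rounds. The question is whether it is \emph{feasible}, that is, compatible with some timetable. An input of \mb{} is a timetable $\T$, an output is a compatible pattern set, and the objective is to minimize the number of breaks.

We compare \mb{} with \muc, which asks for a bipartition of the vertices of a graph $G$ leaving as few edges as possible uncut. We write $\uc(G)$ for its optimum.

\subsection*{Related work}

The two problems come from the two standard ways of scheduling a league: venues first~\cite{NT98}, or opponents first~\cite{Trick01}. See~\cite{RT08} for a survey.

For \hap, Miyashiro, Iwasaki and Matsui~\cite{MIM03} gave a necessary counting condition. They conjectured that it is sufficient for pattern sets with the least possible number $n-2$ of breaks. Briskorn~\cite{Briskorn08} gave a stronger necessary condition based on linear programming. The closest hardness result is due to Van Bulck and Goossens~\cite{VBG20}. It concerns time-relaxed tournaments, where the input may also give a team a day off and thereby exclude it from a round. To our knowledge, the complexity of the classical problem was not known.

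Elf, J\"unger and Rinaldi~\cite{EJR03} expressed \mb{} as a cut problem and conjectured that it is \NP-hard. Miyashiro and Matsui~\cite{MM05} showed that one can decide in polynomial time whether $b(\T)=n-2$, and whether some compatible pattern set gives each team exactly one break. Post and Woeginger~\cite{PW06} proved \NP-hardness for \emph{partial} timetables with $r\ge 3$ rounds. To our knowledge this was the best result towards the conjecture. Recent hardness results in the area, such as~\cite{DVG26,WS26}, also concern incomplete tournaments.

In both problems the difficulty is that the instance must be complete. Every team plays in every round and meets every other team, so a reduction has to supply many games that it has no use for. Bessy, Bougeret and Thiebaut~\cite{BBT18} faced the same difficulty for arc-disjoint cycle packing in tournaments. They blow up a design and pack the unwanted arcs perfectly by means of cyclic Latin squares. They then set a target at which every counting bound must be tight, so that this padding is unavailable to the gadgets. Blow-ups were used earlier for the feedback arc set problem in tournaments~\cite{Alon06,CTY07}.

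\subsection*{Our contributions}

We carry the method of~\cite{BBT18} over to round-robin scheduling.

In Section~\ref{sec:hap} we prove that \hap{} is \NP-complete, even if every team has at most $88$ breaks. We pad the gadgets with teams for which the counting condition of~\cite{MIM03} is tight. In certain rounds this keeps all but a few prescribed teams busy, and those few must play each other. As a consequence, infeasibility has no polynomially checkable certificates unless $\NP=\mathsf{coNP}$. We have not optimized the constant $88$, and the conjecture of~\cite{MIM03} on pattern sets with $n-2$ breaks is not decided here.

In Section~\ref{sec:mb} we prove the conjecture of~\cite{EJR03}. We blow up a partial timetable so that its games are perfectly packed by copies of the original, and we complete the result at a cost of three breaks per team. This shows that \mb{} is \NP-hard to approximate within some factor $1+\varepsilon$, even on timetables that need only a bounded number of breaks per team. It also transfers every constant-factor lower bound from \muc. Section~\ref{sec:double} treats double round-robin tournaments.

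\section{Notations}

We write $[k]=\{1,\dots,k\}$. Following~\cite{MM05}, we replace a pattern set $x$ by the \emph{signing} $y(v,t)=(-1)^t x(v,t)$. The maps $x$ and $y$ are compatible with the same partial timetables. The breaks of $v$ in $x$ are exactly its \emph{changes} in $y$, that is, the indices $t$ with $y(v,t)\neq y(v,t+1)$. The \emph{cost} of a signing is its total number of changes. Thus $b(\T)$ is the least cost of a signing compatible with $\T$. We abbreviate the signs to $+$ and $-$.

We use K\"onig's theorem: a bipartite multigraph of maximum degree at most $d$ has a proper edge colouring with $d$ colours, computable in polynomial time. In particular a regular bipartite graph splits into perfect matchings. By Hall's theorem, a bipartite graph with $k$ vertices on each side and minimum degree at least $k/2$ has a perfect matching. We also need the canonical schedule of de Werra.

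\begin{theorem}[\cite{deWerra81}]\label{thm:dewerra}
For every even $n$ one can construct, in time polynomial in $n$, a timetable on $n$ teams and a compatible signing in which each team has at most one change.
\end{theorem}

\section{\NP{} hardness of pattern feasibility}\label{sec:hap}

\subsection{Reduction}

We reduce from the following \NP-complete form of satisfiability~\cite{Tovey84}. Each clause of the formula $F$ has at most three literals, on distinct variables. Each variable occurs at most twice positively and at most once negatively.

We first translate $F$ into an intermediate problem, related to the completion of partial Latin squares~\cite{Colbourn84}. A \emph{block system} consists of a set of rows, a set of columns, and a list of \emph{blocks} $(A_1,B_1),\dots,(A_T,B_T)$, with repetitions allowed. Here $A_t$ is a set of rows, $B_t$ is a set of columns, and $|A_t|=|B_t|$ is the \emph{size} of the block. A \emph{cell} is a pair formed by a row and a column. A \emph{solution} is a list of pairwise disjoint sets of cells $K_1,\dots,K_T$, where $K_t$ is a perfect matching between $A_t$ and $B_t$.

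\paragraph*{The variable gadgets.}
For each variable we create rows $r^1,r^2$, columns $c^1,c^2$ and the block $(\{r^1,r^2\},\{c^1,c^2\})$. Its positive occurrences are given distinct cells among $r^1c^1$ and $r^2c^2$. Its negative occurrence is given the cell $r^1c^2$.

\paragraph*{The clause gadgets.}
Consider a clause whose $k$ literals have the cells $r_1c_1,\dots,r_kc_k$. We create rows $d_1,\dots,d_k$, columns $e_1,\dots,e_k$ and the block
\[
\bigl(\{r_1,\dots,r_k,d_1,\dots,d_k\},\ \{c_1,\dots,c_k,e_1,\dots,e_k\}\bigr).
\]
We declare \emph{forbidden} the cells $r_ic_j$ with $i\ne j$, and the cells $r_ie_k$ with $i\in[k]$. No forbidden cell lies in a variable block.

\paragraph*{The forbidding gadgets.}
For each forbidden cell $rc$ we create one gadget, even if the cell was forbidden by several clauses. It has new rows $r',r''$, new columns $c',c''$, the block $(\{r,r'\},\{c,c'\})$, and two copies of the block $(\{r,r''\},\{c',c''\})$.

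\medskip
This completes the block system. All blocks have even size, and the number $N$ of rows equals the number of columns. A row of a variable gadget lies in one variable block and in at most two clause blocks. Each of these clauses forbids at most three cells of the row, and each such cell puts the row in three more blocks. So the row lies in at most $1+2(1+9)=21$ blocks. Every other row, and every column, lies in at most $7$ blocks. We put $\delta=21$.

\paragraph*{The teams.}
Let $q$ be the least even integer with $q\ge\max(NT,\delta)$. There are $n=8q$ teams, divided into two halves $U$ and $W$ of size $4q$. The rows are teams of $U$ and the columns are teams of $W$. We describe $U$ first.

Write $U=P\cup Y_0\cup Y'$, where $|P|=|Y_0|=q$, $|Y'|=2q$, and $P$ contains the rows. The set $Y=Y_0\cup Y'$ is the \emph{core} of $U$. Index $P\cup Y_0$ by $\Z_{2q}$ so that the $i$th row has index $iT$, for $i\in[N]$. Index $Y'$ by $\Z_{2q}$ as well. If $u\in P\cup Y_0$ has index $j$ and $t\in[2q]$, let $p(u,t)$ be the team of $Y'$ with index $j+t$.

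The teams $p(u,t)$ with $t\in[T]$ and $u\in A_t$ are pairwise distinct, because the numbers $iT+t$ with $i\in[N]$ and $t\in[T]$ are distinct elements of $[2q]$. For each $t\in[T]$, split the set $\{p(u,t):u\in A_t\}$, which has even size, into a set $J_t$ of pairs. Extend $J_1\cup\dots\cup J_T$ to a perfect matching $J$ of $Y'$. Then write $Y'=Y_1\cup Y_2$, so that each pair of $J$ has one team in $Y_1$ and one in $Y_2$.

\paragraph*{The frame and the signing.}
We now assign every pair of $U$ to one of the $8q-1$ rounds, and we give signs to the teams of $U$. The assignment of pairs is called the \emph{frame}. Only the signs will be part of the instance. We start from the following five consecutive phases.

\begin{center}
\begin{tabular}{c|c|p{6.3cm}|l}
Phase & Rounds & Games inside $U$ & Default signs\\ \hline
1 & $q-1$ & inside each of $P,Y_0,Y_1,Y_2$, as in Theorem~\ref{thm:dewerra} & as in Theorem~\ref{thm:dewerra}\\
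2 & $q$ & $P$ against $Y_0$ and $Y_1$ against $Y_2$, with $J$ in the first round & $+$ on $Y_0\cup Y_1$, $-$ on $P\cup Y_2$\\
3 & $2q$ & each $u\in P\cup Y_0$ against $p(u,t)$ in the $t$th round & $+$ on $Y'$, $-$ on $P\cup Y_0$\\
4 & $\delta$ & none & $+$\\
5 & $4q-\delta$ & none & $+$
\end{tabular}
\end{center}

For $t\in[T]$, the $t$th round of Phase~3 is called \emph{block round} $t$.

Choose arbitrary bijections $\varphi_t:A_t\to B_t$. The edges $u\varphi_t(u)$, for $t\in[T]$ and $u\in A_t$, form a bipartite multigraph of maximum degree at most $\delta$. Colour its edges properly with the colours of $[\delta]$. Let $\kappa(u,t)=\kappa(\varphi_t(u),t)$ be the colour of the edge $u\varphi_t(u)$ that comes from block $t$. For every $t\in[T]$ we make two modifications.
\begin{enumerate}[(a)]
\item For $u\in A_t$, the game between $u$ and $p(u,t)$ is moved from block round $t$ to round $\kappa(u,t)$ of Phase~4. The team $u$ gets the sign $+$ in the former round and $-$ in the latter.
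\item The games of $J_t$ are moved from the first round of Phase~2 to block round $t$. Their teams in $Y_2$ get the sign $+$ in the former round and $-$ in the latter.
\end{enumerate}

We build $W$, its core, its frame and its signs in the same way, with the columns and the sets $B_t$ in place of the rows and the sets $A_t$. At the end we reverse all signs on $W$. Let $y$ be the resulting signing of $U\cup W$. The output of the reduction is the corresponding pattern set. It is computed in polynomial time.

\subsection{Proof of the reduction}

\begin{lemma}\label{lem:blocks}
The formula $F$ is satisfiable if and only if the block system has a solution.
\end{lemma}

\begin{proof}
Take a solution. In the gadget of a forbidden cell $rc$, the two equal blocks use all four of their cells, including $rc'$. So the remaining block uses $rc$ and $r'c'$. Hence no clause block uses a forbidden cell.

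Set a variable to true if its block uses $r^1c^2$ and $r^2c^1$, and to false otherwise. The block then uses the cells of all false occurrences of the variable. In a clause block, the row $r_i$ is matched to $c_i$ or to one of $e_1,\dots,e_{k-1}$. As there are $k$ such rows, some cell $r_ic_i$ is used. This cell is not used by its variable block, so its literal is true.

Conversely, take a satisfying assignment. Match the variable blocks according to the rule above, and the forbidding gadgets as described. In each clause block choose a true literal and use its cell $r_ic_i$. Match the other rows $r_j$ to $e_1,\dots,e_{k-1}$, and match $d_1,\dots,d_k$ to the remaining columns. Distinct occurrences have distinct cells. The other cells used by the clause are not forbidden, and each has an end created for this clause. So no cell is used twice.
\end{proof}

A team is \emph{free} in a round if the frame gives it no game in that round.

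\begin{observation}\label{obs:frame}
The frame has the following properties. Those stated for $U$ also hold for $W$, with the signs reversed.
\begin{enumerate}[(i)]
\item Every pair of $U$ is a game of exactly one round. The games of a round form a matching, and each joins two teams of opposite signs.
\item Every free team of $U$ has the sign $+$.
\item In Phase~1 no team is free, and each game of $U$ lies inside $P$ or inside $Y$. In the other phases no game lies inside $P$, and in each game between $P$ and $Y$ the team of $Y$ has the sign $+$.
\item The free teams of block round $t$ are those of $A_t\cup B_t$. In the first round of Phase~2 each half has $\sum_t|A_t|$ free teams, all in its core. No other round of Phases~1--3 has a free team.
\item In each round of Phase~4 the two halves have the same number of free teams, and this number is at least $2q$.
\item Every team has at most $88$ changes.
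\end{enumerate}
\end{observation}

\begin{proof}
Items (i)--(iv) hold by inspection of the table and of (a) and (b). The games moved to one round of Phase~4 are disjoint because the colouring $\kappa$ is proper and the teams $p(u,t)$ involved are distinct.

For (v), each edge of colour $i$ sends one game of $U$ and one game of $W$ to round $i$ of Phase~4. Each such game of $U$ contains a team of $P$, so there are at most $q$ of them.

For (vi), the default signs give a team at most four changes: one in Phase~1 and one at the start of each of Phases~2, 3 and~4. A row or column departs from its default sign in at most $2\delta$ rounds, and any other team in at most two rounds. Each departure adds at most two changes, and $4+4\delta=88$.
\end{proof}

Call a set of teams \emph{tight} if it is $Y$, or $Y\cup\{u\}$ with $u\in P$, or one of the corresponding subsets of $W$. For a round $s$ and a set $S$ of teams, let $m_s(S)$ be the number of games of the frame that lie inside $S$ in round $s$.

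\begin{lemma}\label{lem:tight}
Let $S$ be tight. Any round compatible with the signs $y(\cdot,s)$ has at most $m_s(S)$ games inside $S$. In a timetable compatible with $y$, equality holds for every $s$.
\end{lemma}

\begin{proof}
By symmetry we may assume that $S\subseteq U$. Consider the teams of $S$ that have no opponent inside $S$ in round $s$ of the frame. In Phase~1 there is at most one such team, by Observation~\ref{obs:frame}(iii). In the other phases they all have the sign $+$, by (ii) and (iii). In both cases they have a common sign, so one of the two signs occurs exactly $m_s(S)$ times on $S$. A compatible game uses one team of each sign, which proves the bound.

By (i) we have $\sum_s m_s(S)=\binom{|S|}{2}$. A timetable contains all $\binom{|S|}{2}$ games inside $S$, so it attains the bound in every round.
\end{proof}

\begin{lemma}\label{lem:forced}
Consider a round that is compatible with the signs of block round $t$ and attains the bound of Lemma~\ref{lem:tight} for every tight set. Then it matches $A_t$ with $B_t$.
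\end{lemma}

\begin{proof}
Let $s$ be block round $t$. In round $s$ of the frame, every team of $P\setminus A_t$ plays against the core and no team of the core is free. Hence
\[
|Y|=2m_s(Y)+|P\setminus A_t|
\qquad\text{and}\qquad
m_s(Y\cup\{u\})=m_s(Y)+1\quad\text{for } u\in P\setminus A_t .
\]
So the given round has $m_s(Y)$ games inside $Y$, and every $u\in P\setminus A_t$ plays against $Y$ in it. These games cover $U\setminus A_t$. In the same way, the teams of $W\setminus B_t$ play among themselves. The teams that remain are those of $A_t$, all with the sign $+$, and those of $B_t$, all with the sign $-$. So $A_t$ is matched with $B_t$.
\end{proof}

\begin{theorem}\label{thm:equiv}
The formula $F$ is satisfiable if and only if some timetable is compatible with $y$.
\end{theorem}

\begin{proof}
Take a timetable compatible with $y$. By Lemmas~\ref{lem:tight} and~\ref{lem:forced}, block round $t$ contains a perfect matching $K_t$ between $A_t$ and $B_t$. No game is played twice, so these matchings are disjoint. By Lemma~\ref{lem:blocks}, $F$ is satisfiable.

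Conversely, let $K_1,\dots,K_T$ be a solution of the block system. We keep the frame, and in each round we match the free teams of $U$ with the free teams of $W$. Such games are compatible with $y$ by Observation~\ref{obs:frame}(ii). It remains to use every pair between $U$ and $W$ exactly once.

In block round $t$ we use $K_t$. In the first round of Phase~2 we use any bijection between the two sets of free teams. These teams belong to the cores, so no game is repeated. This completes Phases~1--3.

Phases~1--4 have $4q-1+\delta$ rounds, and every team plays its $4q-1$ games of the frame in them. So every team is free in exactly $\delta$ of these rounds. We fill the rounds of Phase~4 one after the other. In such a round each half has the same number $k\ge 2q$ of free teams. Each of them has already met at most $\delta\le k/2$ teams of the other half. By Hall's theorem the free teams can be matched using new games only.

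Now every team has met exactly $\delta$ teams of the other half. The unused pairs form a $(4q-\delta)$-regular bipartite graph between $U$ and $W$. By K\"onig's theorem it splits into $4q-\delta$ perfect matchings, which fill Phase~5.
\end{proof}

A compatible timetable is a polynomial certificate of feasibility. Theorem~\ref{thm:equiv} and Observation~\ref{obs:frame}(vi) therefore give our first main result.

\begin{theorem}\label{thm:hap}
\hap{} is \NP-complete, even for pattern sets in which every team has at most $88$ breaks.
\end{theorem}

\section{Hardness of break minimization}\label{sec:mb}

\subsection{Reduction}

Let $G$ be a simple graph with $N$ vertices and maximum degree at most $\Delta$, where $\Delta\ge1$. Put $L=4\Delta+2$ and $D=2L+1$, and let $g>D$ be a prime. We construct two partial timetables $\cP$ and $\cQ$, and then a timetable $\T$.

\paragraph*{The partial timetable $\cP$.}
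Each vertex $v$ has a \emph{gadget} of $2D$ teams $v_i^+$ and $v_i^-$, for $i\in\Z_D$. There are $D$ rounds, numbered $-L,\dots,L$. In round $s$ the team $v_i^+$ plays against $v_{i+s}^-$.

We then modify round $0$. At each vertex, give the incident edges distinct indices in $\Z_D$. If the edge $uv$ has index $i$ at $u$ and index $j$ at $v$, we replace the games $u_i^+u_i^-$ and $v_j^+v_j^-$ by $u_i^+v_j^+$ and $u_i^-v_j^-$. The rounds remain pairwise disjoint perfect matchings.

\paragraph*{The blow-up $\cQ$.}
Let $V$ be the set of teams of $\cP$, and rename its rounds $M_1,\dots,M_D$. Each team has $D<g$ opponents. So we can greedily choose $\pi:V\to\Z_g$ with $\pi(u)\neq\pi(v)$ for every game $uv$ of $\cP$. The teams of $\cQ$ are the elements of $V\times\Z_g$. For $t\in[D]$ and $j\in\Z_g$ define the round
\[
R(t,j)=\Bigl\{\ \bigl\{(u,a+j\pi(u)),\,(v,a+j\pi(v))\bigr\}\ :\ uv\in M_t,\ a\in\Z_g\Bigr\}.
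\]
For a game $uv$ of $\cP$, the map $(a,j)\mapsto(a+j\pi(u),a+j\pi(v))$ is a bijection of $\Z_g^2$. Hence these rounds are pairwise disjoint. We arrange them in $g$ consecutive \emph{series}, for $j=0,\dots,g-1$. Series $j$ is $R(1,j),\dots,R(D,j)$ when $j$ is even, and the same list in reverse order when $j$ is odd.

\paragraph*{The timetable $\T$.}
Let $X$ be the set of teams of $\cQ$. Put $h=|X|=2DNg$, and let $r=Dg$ be the number of rounds of $\cQ$. Let $X'=\{u':u\in X\}$ be a disjoint copy of $X$. The timetable $\T$ has the $n=2h$ teams of $X\cup X'$, and it has three parts.
\begin{enumerate}
\item In the first $r$ rounds, $\cQ$ is played on $X$ and its copy is played on $X'$.
\item The next $h-1$ rounds follow a timetable on $X$ given by Theorem~\ref{thm:dewerra}. A game $uv$ of that timetable gives the two games $uv$ and $u'v'$ if $uv$ is not a game of $\cQ$. Otherwise it gives the two games $uv'$ and $u'v$.
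\item The pairs not used so far are the pairs $uv'$ such that $uv$ is not a game of $\cQ$, including those with $u=v$. They form an $(h-r)$-regular bipartite graph, which we split into $h-r$ rounds.
\end{enumerate}
There are $2h-1$ rounds and every pair is used once, so $\T$ is a timetable. It is computed in time polynomial in $N$, $\Delta$ and $g$.

\subsection{Proof of the reduction}

\begin{lemma}\label{lem:P}
\begin{enumerate}[(i)]
\item A bipartition of $G$ with $k$ uncut edges gives a signing compatible with $\cP$ of cost $4k$, with at most two changes per team.
\item A signing compatible with $\cP$ of cost $c$ gives a bipartition of $G$ with at most $c/4$ uncut edges.
\end{enumerate}
\end{lemma}

\begin{proof}
Write a bipartition as a map $\sigma:V(G)\to\{+1,-1\}$. The \emph{reference sign} of $v_i^+$ is $\sigma(v)$, and that of $v_i^-$ is $-\sigma(v)$. The only games that join equal reference signs are the two games of each uncut edge in round $0$.

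For (i), give every team its reference sign in every round. Then, for each uncut edge, choose one team in each of its two games and reverse the sign of that team in round $0$. Each chosen team has two changes, and the others have none.

For (ii), call a vertex \emph{good} if the teams of its gadget have at most $4\Delta$ changes in total. Let $v$ be good. Among the rounds $-L,\dots,-1$ there are $4\Delta+1$ pairs of consecutive rounds. So there is such a pair $s,s+1$ between which no team of the gadget changes sign. Each $v_i^+$ plays $v_{i+s}^-$ and then $v_{i+s+1}^-$, so these two teams have the same sign. As this holds for all $i$, in round $s$ all teams $v_i^+$ have one sign $\sigma(v)$ and all teams $v_i^-$ have the sign $-\sigma(v)$.

The same argument applies to the rounds $1,\dots,L$. It gives the same value $\sigma(v)$, since otherwise the gadget would have at least $2D>4\Delta$ changes. Thus every team of a good gadget has its reference sign in some round before round $0$ and in some round after it. Define $\sigma$ arbitrarily on the other vertices.

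Consider an uncut edge with two good ends. In each of its two games, one team departs from its reference sign in round $0$, and so has at least two changes. Distinct edges involve disjoint sets of teams. Hence the good gadgets contain at least four changes for each such edge. Any other uncut edge has an end that is not good. Such a vertex has at most $\Delta$ edges, and its gadget has more than $4\Delta$ changes. So $c$ is at least four times the number of uncut edges.
\end{proof}

\begin{lemma}\label{lem:Q}
\begin{enumerate}[(i)]
\item A signing compatible with $\cP$ in which each team $u$ has $c_u$ changes gives a signing compatible with $\cQ$ in which each team $(u,a)$ has $gc_u$ changes.
\item A signing compatible with $\cQ$ of cost $c$ gives a signing compatible with $\cP$ of cost at most $c/g^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (i), let $y$ be the given signing, and give $(u,a)$ the sign $y(u,t)$ in every round $R(t,j)$. This is compatible with $\cQ$, and $(u,a)$ has $c_u$ changes inside each series. The last round of a series and the first round of the next have the same value of $t$. So there is no change between two series.

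For (ii), fix $j$. The $g$ sets $\{(u,a+j\pi(u)):u\in V\}$, for $a\in\Z_g$, partition the teams. During series $j$ each of them plays a copy of $\cP$, possibly in reverse order. We obtain $g^2$ copies in all, and each change belongs to at most one of them. The cheapest copy has cost at most $c/g^2$.
\end{proof}

\begin{lemma}\label{lem:T}
\begin{enumerate}[(i)]
\item A signing compatible with $\cQ$, used on both $X$ and $X'$, extends to a signing compatible with $\T$ with at most three more changes per team.
\item A signing compatible with $\T$ of cost $c$ gives a signing compatible with $\cQ$ of cost at most $c/2$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (i), in the second part of $\T$ give both $u$ and $u'$ the sign of $u$ provided by Theorem~\ref{thm:dewerra}. If $u$ and $v$ have opposite signs, then each of the four pairs $uv$, $u'v'$, $uv'$ and $u'v$ joins opposite signs. So this part is compatible. In the third part give the sign $+$ to $X$ and the sign $-$ to $X'$. A team gains at most one change inside the second part and one at each of the two junctions.

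For (ii), restrict the signing to the cheaper of the two copies of $\cQ$ in the first part.
\end{proof}

All these transformations take polynomial time. Since $3n=12DNg\le 8g^2\cdot 2DN/g$, the three lemmas combine as follows.

\begin{theorem}\label{thm:sandwich}
We have
\[
8g^2\uc(G)\ \le\ b(\T)\ \le\ 8g^2\uc(G)+3n\ \le\ 8g^2\Bigl(\uc(G)+\frac{2DN}{g}\Bigr).
\]
From a signing compatible with $\T$ of cost $c$, one can compute in polynomial time a bipartition of $G$ with at most $c/(8g^2)$ uncut edges. One can also compute in polynomial time a signing compatible with $\T$ with at most $2g+3$ changes per team.
\end{theorem}

Take a prime $g$ with $2DN<g\le 4DN$. Then $\uc(G)=\lfloor b(\T)/(8g^2)\rfloor$. As \muc{} is \NP-hard, being the complement of \textsc{MaxCut}~\cite{GJS76}, this proves the conjecture of Elf, J\"unger and Rinaldi.

\begin{theorem}\label{thm:mb}
\mb{} is \NP-hard.
\end{theorem}

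To keep the number of breaks per team bounded, we use the following consequence of the PCP theorem~\cite{PY91,ALMSS98}. There are constants $\Delta$ and $\gamma>0$ for which the following task is \NP-hard: given a graph $G$ with $N$ vertices and maximum degree at most $\Delta$, and an integer $k$, distinguish $\uc(G)\le k$ from $\uc(G)\ge k+\gamma N$.

\begin{theorem}\label{thm:apx}
There are constants $C$ and $\varepsilon>0$ such that \mb{} is \NP-hard to approximate within a factor $1+\varepsilon$. This holds even if the timetable is given with a compatible pattern set having at most $C$ breaks per team.
\end{theorem}

\begin{proof}
Here $D$ is a constant. Fix a prime $g>\max(D,4D/\gamma)$ and put $C=2g+3$. We may assume that $k\le\Delta N/2$. By Theorem~\ref{thm:sandwich}, we have $b(\T)\le 8g^2(k+\gamma N/2)$ in the first case and $b(\T)\ge 8g^2(k+\gamma N)$ in the second. The ratio of these two bounds is at least $1+\gamma/(\Delta+\gamma)$.
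\end{proof}

With a larger prime, the reduction preserves approximation ratios almost exactly. The converse direction below is the cut formulation of~\cite{EJR03}, which we include for completeness.

\begin{theorem}\label{thm:ratio}
Let $\rho\ge1$ and $\varepsilon>0$ be constants. A polynomial-time $\rho$-approximation for \mb{} yields a polynomial-time $(\rho+\varepsilon)$-approximation for \muc. Conversely, a polynomial-time $\rho$-approximation for \muc{} yields one for \mb.
\end{theorem}

\begin{proof}
Bipartite graphs can be treated exactly, so assume that $\uc(G)\ge1$. Choose a prime $g>D$ of polynomial size with $2DN/g\le\varepsilon/\rho$. By Theorem~\ref{thm:sandwich}, a $\rho$-approximate signing of $\T$ gives a bipartition with at most $\rho\,(\uc(G)+\varepsilon/\rho)\le(\rho+\varepsilon)\uc(G)$ uncut edges.

For the converse, create a vertex for each game, whose side records the sign of a chosen team of that game. Consider two consecutive games of a team. Depending on the chosen teams, it avoids a change either exactly when the two vertices are on the same side, or exactly when they are on different sides. Join the two vertices by a new path, of length two in the first case and three in the second. Once the sides of the game vertices are fixed, the least number of uncut edges equals the cost of the corresponding signing.
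\end{proof}

Under the Unique Games Conjecture, \muc{} is \NP-hard to approximate within any constant factor~\cite{KKMO07}. By Theorem~\ref{thm:ratio}, the same is then true of \mb.

\section{Double round-robin tournaments}\label{sec:double}

In a \emph{double schedule} there are $2(n-1)$ rounds, and every team receives every other team at home exactly once. It is \emph{mirrored} if the second half repeats the first half with all venues exchanged.

\begin{theorem}
Deciding whether a pattern set on $2(n-1)$ rounds belongs to a double schedule is \NP-complete, whether or not the schedule is required to be mirrored.
\end{theorem}

\begin{proof}
Let $x$ be the pattern set of Section~\ref{sec:hap}, and consider $x$ followed by $-x$. If $F$ is satisfiable, Theorem~\ref{thm:equiv} gives a mirrored schedule with this pattern set.

Conversely, take any double schedule with this pattern set. The bound of Lemma~\ref{lem:tight} applies to the rounds of both halves. For a tight set $S$ these bounds sum to $2\binom{|S|}{2}$, which is the number of games inside $S$. So all of them are attained. By Lemma~\ref{lem:forced}, both copies of block round $t$ match $A_t$ with $B_t$. In exactly one of the two copies the teams of $A_t$ are at home, and we let $K_t$ be the matching used there. A row receives a column only once, so the $K_t$ are disjoint. By Lemma~\ref{lem:blocks}, $F$ is satisfiable.
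\end{proof}

\begin{theorem}
Given the timetable of the first half, minimizing the number of breaks of a mirrored double schedule is \NP-hard, and \NP-hard to approximate within some factor $1+\varepsilon$. A polynomial-time $\rho$-approximation for it yields one for \muc{} with any constant ratio greater than $\rho$.
\end{theorem}

\begin{proof}
If the first half has $c$ breaks, the mirrored schedule has between $2c$ and $2c+n$ breaks. For the timetable $\T$ of Section~\ref{sec:mb}, the optimum therefore lies between $16g^2\uc(G)$ and
\[
16g^2\uc(G)+7n\ \le\ 16g^2\Bigl(\uc(G)+\frac{2DN}{g}\Bigr).
\]
Moreover, a mirrored schedule with $c'$ breaks gives a bipartition with at most $c'/(16g^2)$ uncut edges. The proofs of Theorems~\ref{thm:mb} and~\ref{thm:apx}, and of the first part of Theorem~\ref{thm:ratio}, now apply with $16g^2$ in place of $8g^2$.
\end{proof}

\end{document}
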